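\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\tS{\tilde S}
\def\tI{\tilde I}
\def\cA{\mathcal{A}}
\def\ellhat{\hat\ell}
\def\hgt{\operatorname{ht}}

\begin{document}
\title{On some lattices attached to involutions in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The atoms of an involution $z$ in a Coxeter group are the shortest elements $w$ whose Demazure product $w^{-1}\circ w$ is $z$. Marberg showed that in the affine symmetric group these elements form a bounded, graded poset, and conjectured that this poset is a lattice. We prove this conjecture. We also give a direct criterion for comparing two atoms, and find the homotopy type and M\"obius function of every interval. Finally, in an arbitrary Coxeter group, we show that one twisted involution covers another in Bruhat order precisely when the interval between them in the whole group is the face lattice of a centrally symmetric polytope, with twisted inversion acting as the antipodal map.
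\end{abstract}

\section{Introduction}\label{intro-sect}

Let $(W,S)$ be a Coxeter system with length function $\ell$ and Bruhat order $<$. The \emph{Demazure product} is the associative operation $\circ$ on $W$ with $s\circ s=s$ for $s\in S$ and $u\circ v=uv$ when $\ell(uv)=\ell(u)+\ell(v)$. Every involution $z\in W$ can be written as $w^{-1}\circ w$. The shortest such elements $w$ are the \emph{atoms} of $z$, and they make up a finite set $\cA(z)$. In finite Weyl groups, sets of this kind index the terms in Brion's formula for the cohomology class of a symmetric orbit closure; see \cite{Brion,CJW,HM,M2}.

We are first concerned with the \emph{affine symmetric group} $\tS_n$. Its elements are the permutations $w$ of $\ZZ$ which commute with translation by $n$ and satisfy $\sum_{i=1}^n(w(i)-i)=0$. Write $\tI_n$ for its set of involutions. We identify an atom $w$ with the doubly infinite \emph{string}
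\[\cdots\, w^{-1}(0)\,w^{-1}(1)\,w^{-1}(2)\,\cdots.\]
The \emph{atomic order} $<_\cA$ is generated by the moves
\begin{equation}\label{move-eq}
\cdots cab\cdots\ \longrightarrow\ \cdots bca\cdots\qquad\text{for }a<b<c,
\end{equation}
applied to three consecutive letters and, at the same time, to all of their translates by $n\ZZ$.

Hamaker, Marberg, and Pawlowski \cite{HMP} introduced this order for the finite symmetric group $S_n$, proved that it is bounded and graded on $\cA(z)$, and suggested that it is a lattice. Marberg extended their theorem to $\tS_n$ \cite[Theorem 6.14]{M1} and conjectured the lattice property in that generality \cite[Conjecture 6.16]{M1}. Our first main result is this conjecture.

\begin{theorem}\label{lattice-thm}
For all $n\geq 1$ and $z\in\tI_n$, the poset $(\cA(z),<_\cA)$ is a lattice.
\end{theorem}

As was noticed in \cite{HMP}, the atomic order is not given by containment of the natural inversion sets. (For the longest element of $S_{2k}$ the atoms correspond to Stirling permutations, and containment gives a different poset, an instance of the $s$-weak order of Ceballos and Pons \cite{CP}.) Theorem~\ref{criterion-thm} identifies the one extra condition that is needed. The proof removes the widest cycles of $z$ and fibres $\cA(z)$ by chains over a smaller poset of the same type. This strategy is modelled on the treatment of supersolvable arrangements by Bj\"orner, Edelman, and Ziegler \cite{BEZ}.

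Computations reported in \cite{M1} also suggest that the M\"obius function of $\cA(z)$ takes only the values $0$ and $\pm1$. We determine it completely. A \emph{cascade} of \emph{size} $k\geq0$ is a word
\[b_1a_1\,b_2a_2\cdots b_ka_k\,p\qquad\text{with}\qquad a_1<\dots<a_k<p<b_k<\dots<b_1.\]
To \emph{flip} it is to replace it by $p\,b_ka_k\cdots b_2a_2\,b_1a_1$. Say that a string $v$ is a \emph{flip} of a string $u$ if $u$ can be cut into cascades, in a way that is invariant under translation by $n$, so that flipping all of them gives $v$. The \emph{size} of this flip is the sum of the sizes of the cascades, taking one from each translation class.

\begin{theorem}\label{top-thm}
Let $z\in\tI_n$ and $u,v\in\cA(z)$ with $u<_\cA v$. If $v$ is a flip of $u$ of size $k$, then the open interval $(u,v)$ is homotopy equivalent to a sphere of dimension $k-2$, and $\mu(u,v)=(-1)^k$. Otherwise $(u,v)$ is contractible and $\mu(u,v)=0$.
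\end{theorem}

This is an analogue of a theorem of Edelman and Walker \cite{EW} on posets of regions.

Our last result holds in every Coxeter group. Let $w\mapsto w^*$ be a self-inverse automorphism of $W$ preserving $S$. The map $\sigma(w)=(w^*)^{-1}$ is an automorphism of the Bruhat order, and its fixed points form the set $I_*$ of \emph{twisted involutions}. For ordinary involutions, the covering relations of $(I_*,<)$ were listed case by case by Incitti \cite{I1,I2} in the classical Weyl groups and by Marberg \cite[\S8]{M1} in $\tS_n$. In general, the two ends of such a cover can be arbitrarily far apart in $W$. We show that the interval between them nevertheless has a very restricted shape.

\begin{theorem}\label{cover-thm}
Let $y<z$ be twisted involutions in an arbitrary Coxeter group $W$. Then $z$ covers $y$ in $(I_*,<)$ if and only if there is an isomorphism from $\{w\in W:y\leq w\leq z\}$ to the face lattice of a centrally symmetric convex polytope which carries $\sigma$ to the antipodal map.
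\end{theorem}

Incitti used his lists to construct EL-labellings, and conjectured that Bruhat intervals of involutions are EL-shellable in all Coxeter groups \cite{I2}. Hultman \cite{H1,H2} showed that these intervals are graded and that their proper parts are PL spheres. We do not settle Incitti's conjecture: Theorem~\ref{cover-thm} describes only the edges that one would have to label.

Sections~\ref{prelim-sect}--\ref{join-sect} contain the proof of Theorem~\ref{lattice-thm}, and Section~\ref{top-sect} the proof of Theorem~\ref{top-thm}. Section~\ref{cover-sect}, which is independent of the others, proves Theorem~\ref{cover-thm}.

\section*{Notation}

Topological statements about a poset refer to its order complex, and the empty complex is the sphere of dimension $-1$. In Sections~\ref{prelim-sect}--\ref{top-sect} we fix $z\in\tI_n$ and write $\leq$ for the atomic order on strings. In Section~\ref{cover-sect} the same symbol denotes the Bruhat order. Appendix~\ref{not-sect} lists the recurring symbols.

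\section{Preliminaries}\label{prelim-sect}

A \emph{cycle} is an orbit $B$ of $z$ in $\ZZ$. We write $B^-\leq B^+$ for its least and greatest elements and call $B^+-B^-$ its \emph{width}. An \emph{arc} is a cycle with two elements. These are incongruent modulo $n$, since $z(a)=a+kn$ implies $a=z(z(a))=a+2kn$. For cycles $B$ and $C$ write
\[B<C\ \text{ if }B^-<C^-\text{ and }B^+<C^+,\qquad B\sqsubset C\ \text{ if }C^-<B^-\text{ and }B^+<C^+.\]
In the second case $B$ is \emph{nested} in $C$. Distinct cycles satisfy exactly one of $B<C$, $C<B$, $B\sqsubset C$, and $C\sqsubset B$.

For our inductions we need strings which use only some of the integers. An \emph{alphabet} is a nonempty set $E\subseteq\ZZ$ with $E+n=E=z(E)$. A \emph{string} on $E$ is a total order on $E$ which is isomorphic to the order on $\ZZ$, is invariant under translation by $n$, and has each $p$ before $p+n$. The strings on $\ZZ$ are exactly the strings of the elements of $\tS_n$.

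\begin{definition}\label{adm-def}
Let $\cA_E$ be the set of strings on $E$ with these properties, for all cycles $B,C\subset E$:
\begin{enumerate}
\item[(A1)] If $B$ is an arc then $B^+$ precedes $B^-$.
\item[(A2)] If $B<C$ then each letter of $B$ precedes each letter of $C$.
\item[(A3)] If $B\sqsubset C$ then no letter of $B$ lies between the two letters of $C$.
\end{enumerate}
\end{definition}

The following is a restatement of \cite[Theorem 7.6]{M1}, which for $S_n$ is due to Can, Joyce, and Wyser \cite{CJW}. It is the only fact about atoms that we use.

\begin{theorem}[\cite{M1}]\label{atom-thm}
Identifying permutations with their strings, we have $\cA(z)=\cA_\ZZ$.
\end{theorem}

Suppose $u\in\cA_E$ contains three consecutive letters $B^+B^-p$, where $B$ is an arc and the cycle of $p$ is nested in $B$. These letters are pairwise incongruent modulo $n$, so the translates of the triple are disjoint. Let $u'$ be the string formed by changing the triple to $pB^+B^-$ and doing the same to each translate. We say that $B$ \emph{jumps} over $p$, and write $u\to u'$. A jump only changes the order of $p+kn$ relative to the two letters of $B+kn$, for each $k\in\ZZ$, so $u'\in\cA_E$. Let $\leq$ be the reflexive and transitive closure of $\to$.

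\begin{lemma}\label{jump-lem}
Let $u\in\cA_E$.
\begin{enumerate}
\item[(a)] If $ca$ are consecutive letters of $u$ with $a<c$, then $\{a,c\}$ is an arc.
\item[(b)] If $cab$ are consecutive letters of $u$ with $a<b<c$, then the cycle of $b$ is nested in $\{a,c\}$.
\end{enumerate}
Hence the jumps are exactly the moves \eqref{move-eq}, and $\leq$ is the atomic order when $E=\ZZ$.
\end{lemma}

\begin{proof}
For (a), suppose $a\in B$ and $c\in C$ for distinct cycles $B$ and $C$. Property (A2) excludes $B<C$. If $C<B$ or $B\sqsubset C$, then $a$ does not lie between the letters of $C$, so $c=C^-<a$ by (A1). If $C\sqsubset B$, then $c$ does not lie between the letters of $B$, so $a=B^+>c$. Each case is a contradiction.

For (b), let $C=\{a,c\}$ and let $B$ be the cycle of $b$. We cannot have $B<C$ by (A2), nor $C\sqsubset B$ as $a<b<c$. If $C<B$ then $b$ is the first letter of $B$ in $u$, so $b=B^+>c$, which is false. Thus $B\sqsubset C$.
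\end{proof}

For an arc $B\subset E$ and a string $u\in\cA_E$, define
\[L_B(u)=\{p\in E:\text{the cycle of $p$ is nested in $B$, and $p$ precedes $B$ in $u$}\}.\]
By (A3), a letter of a cycle nested in $B$ precedes both letters of $B$ or neither. When $B$ jumps over $p$, the letter $p+kn$ is added to $L_{B+kn}$ for each $k$, and no other set $L_C$ changes. In particular, $\leq$ is a partial order.

We will use one symmetry. Negating all letters of a string and reading it backwards preserves (A1)--(A3), once $z$ is replaced by the involution $i\mapsto-z(-i)$ and $E$ by $-E$. This operation reverses every jump. The dual of each poset $\cA_E$ is therefore a poset of the same kind.

\section{Cycle insertion}\label{insert-sect}

If the cycles in $E$ form a single translation class, then $|\cA_E|=1$ by (A1) and (A2). In this section we assume otherwise. Fix a cycle $A\subset E$ of maximal width, so that $A$ is not nested in any cycle in $E$, and let $\bar E=E\setminus(A+n\ZZ)$. Each $u\in\cA_E$ restricts to a string $\bar u\in\cA_{\bar E}$.

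A \emph{gap} of a string is a nonempty, proper initial segment, regarded as a set of letters. The gaps of a given string form a chain under inclusion. Write $G^+$ for the gap following $G$. Let $P$ be the union of the cycles $B\subset\bar E$ with $B<A$, and $Q$ the union of those with $A<B$. Both sets are nonempty. The remaining letters of $\bar E$ are finite in number and belong to the cycles nested in $A$. A gap $G$ of a string on $\bar E$ is \emph{allowed} if $P\subseteq G$ and $G\cap Q=\varnothing$.

Given $\bar u\in\cA_{\bar E}$ and a gap $G$ of $\bar u$, let $\langle\bar u,G\rangle$ be the string on $E$ formed by inserting the letters of $A+kn$, in decreasing order, directly after the initial segment $G+kn$, for each $k\in\ZZ$.

\begin{lemma}\label{insert-lem}
Each element of $\cA_E$ is uniquely of the form $\langle\bar u,G\rangle$ with $\bar u\in\cA_{\bar E}$ and $G$ an allowed gap of $\bar u$, and every such string is in $\cA_E$. If $u=\langle\bar u,G\rangle$ then $G=P\sqcup L_A(u)$, and $L_B(u)=L_B(\bar u)$ for all arcs $B\subset\bar E$. (Here $L_A(u)=\varnothing$ if $A$ is a fixed point.)
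\end{lemma}

\begin{proof}
Every cycle $B\neq A$ in $E$ satisfies $B<A$, $A<B$, or $B\sqsubset A$. By (A2) and (A3), the letters of $A$ are therefore adjacent in any $u\in\cA_E$, and the set of letters of $\bar E$ preceding them is an allowed gap. Conversely, consider $\langle\bar u,G\rangle$ with $G$ allowed. Pairs of cycles in $\bar E$ satisfy (A2) and (A3) because they do so in $\bar u$. A translate of $A$ and a cycle in $\bar E$ satisfy them because $G$ is allowed. Two translates of $A$ satisfy them because $G\subsetneq G+n$. The last assertions hold since no translate of $A$ is nested in any cycle in $E$.
\end{proof}

It follows by induction that $\cA_E$ is finite. If the gaps $G$ and $G^+$ of $\bar u$ are both allowed, then $\langle\bar u,G\rangle\to\langle\bar u,G^+\rangle$ is a jump of $A$. The strings with a given restriction $\bar u$ therefore form a chain, ordered by inclusion of gaps.

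Now let $\bar u\to\bar u'$ be a jump of an arc $B$ over a letter $p$, and let $G$ be an allowed gap of $\bar u$. Say that $G$ \emph{obstructs} the jump if $B^++kn\in G$ and $p+kn\notin G$ for some $k\in\ZZ$. There is at most one such $k$. Define the \emph{push} of $G$ along the jump to be
\[G'=\begin{cases}G\cup\{B^-+kn,\ p+kn\}&\text{if $G$ obstructs the jump,}\\ G&\text{otherwise.}\end{cases}\]

\begin{lemma}\label{push-lem}
The push $G'$ is an allowed gap of both $\bar u$ and $\bar u'$, and $\langle\bar u,G\rangle\leq\langle\bar u',G'\rangle$.
\end{lemma}

\begin{proof}
The set $G'$ is a gap of $\bar u$ which splits no translate of the triple $B^+B^-p$, so it is also a gap of $\bar u'$. To see that it is allowed, we may assume that $G$ obstructs the jump and, after translating $B$ and $p$, that $k=0$. As $B^+\in G$, we do not have $A<B$. We also do not have $A\sqsubset B$, so $B^+<A^+$. Hence all letters of $B$, and of the cycle of $p$, are less than $A^+$, and neither cycle lies in $Q$. Finally, no translate of $A$ interrupts a translate of the triple in $\langle\bar u,G'\rangle$, so $\langle\bar u,G\rangle\leq\langle\bar u,G'\rangle\to\langle\bar u',G'\rangle$.
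\end{proof}

\begin{example}
Let $n=5$ and let the cycles of $z$ be the translates of $\{3\}$, $\{2,4\}$, and $A=\{1,10\}$. For $E=\ZZ$, the poset $\cA_{\bar E}$ consists of a single jump
\[\cdots 4\,2\,3\,9\,7\,8\cdots\ \to\ \cdots 3\,4\,2\,8\,9\,7\cdots.\]
Each of these strings has seven allowed gaps, which contain $0,1,\dots,6$ of the letters shown. Only the gaps numbered $0$, $3$, and $6$ fail to obstruct the jump. The Hasse diagram of $\cA(z)$ consists of two octagons with a common edge.
\end{example}

\section{Comparisons and joins}\label{join-sect}

Let $E$ be any alphabet and let $u,v\in\cA_E$. An arc $B$ \emph{traps} an arc $C$ in $u$ if the letters of $C$ lie between those of $B$. By (A1)--(A3), this happens exactly when $B\sqsubset C$ and $L_C(u)\cap B=\{B^+\}$. An arc $B$ \emph{moves} from $u$ to $v$ if $L_B(u)\neq L_B(v)$.

\begin{definition}\label{crit-def}
Write $u\trianglelefteq v$ if both of the following hold:
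\begin{enumerate}
\item[(C1)] $L_B(u)\subseteq L_B(v)$ for all arcs $B\subset E$.
\item[(C2)] No arc which moves from $u$ to $v$ traps the same arc in both $u$ and $v$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{easy-lem}
If $u\leq v$ then $u\trianglelefteq v$.
\end{lemma}

\begin{proof}
The sets $L_C$ only grow along a sequence of jumps, which gives (C1). For the same reason, if $B$ traps $C$ in $u$ and in $v$, then it does so at every stage of such a sequence. The letters of $B$ are then never adjacent, so $B$ never jumps.
\end{proof}

Return to the notation of Section~\ref{insert-sect}. The cycle $A$ traps nothing, and an arc $B\subset\bar E$ traps $A$ in $\langle\bar u,G\rangle$ exactly when $G\cap B=\{B^+\}$. By Lemma~\ref{insert-lem} and periodicity, we have $\langle\bar u,G\rangle\trianglelefteq\langle\bar v,H\rangle$ if and only if
\begin{equation}\label{crit-eq}
\bar u\trianglelefteq\bar v,\quad G\subseteq H,\quad\text{and $H$ contains each arc that meets $G$ and moves from $\bar u$ to $\bar v$.}
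\end{equation}
The next lemma is the main step. It says that a push never overshoots an upper bound.

\begin{lemma}\label{key-lem}
Suppose $\langle\bar u,G\rangle\trianglelefteq\langle\bar v,H\rangle$ and $\bar u\to\bar u'\leq\bar v$. If $G'$ is the push of $G$ along this jump, then $\langle\bar u',G'\rangle\trianglelefteq\langle\bar v,H\rangle$.
\end{lemma}

\begin{proof}
We verify \eqref{crit-eq}. Lemma~\ref{easy-lem} gives $\bar u'\trianglelefteq\bar v$. Any arc which moves from $\bar u'$ to $\bar v$ also moves from $\bar u$ to $\bar v$, so we are done if $G'=G$.

Otherwise, after translating, we may assume that $B$ jumps over $p$, that $B^+\in G$, and that $G'=G\cup\{B^-,p\}$. The arc $B$ meets $G$ and moves from $\bar u$ to $\bar v$, so $B\subseteq H$. Since $p\in L_B(\bar u')\subseteq L_B(\bar v)$, the letter $p$ precedes $B$ in both $\bar u'$ and $\bar v$. Hence $p\in H$, and $G'\subseteq H$.

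Suppose an arc $C$ meets $G'$, moves from $\bar u'$ to $\bar v$, and is not contained in $H$. Then $C\neq B$, and $C$ is disjoint from $G$ by hypothesis, so $p\in C$. As $H$ is an initial segment of $\bar v$ containing $p$, property (A1) forces $p=C^+$ and $C^-\notin H$. Because $B\subseteq G'\subseteq H$, the arc $B$ precedes $C^-$ in both $\bar u'$ and $\bar v$. Thus $C$ traps $B$ in both strings, which contradicts $\bar u'\trianglelefteq\bar v$.
\end{proof}

\begin{theorem}\label{criterion-thm}
For any alphabet $E$ and any $u,v\in\cA_E$, we have $u\leq v$ if and only if $u\trianglelefteq v$.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{easy-lem}. For the other, we use induction on the number of translation classes of cycles in $E$, the case of one class being trivial. Suppose $u=\langle\bar u,G\rangle\trianglelefteq\langle\bar v,H\rangle=v$. By \eqref{crit-eq} and induction, there is a sequence of jumps from $\bar u$ to $\bar v$. Push $G$ along each of these in turn to get an allowed gap $K$ of $\bar v$. Lemmas~\ref{push-lem} and \ref{key-lem} give $u\leq\langle\bar v,K\rangle\trianglelefteq v$. Then $K\subseteq H$, so $\langle\bar v,K\rangle\leq v$.
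\end{proof}

\begin{example}
For the longest element of $S_5$, the Hasse diagram of $\cA(z)$ is the union of the chains
\begin{gather*}
51423\to45123\to42513\to42351\to34251,\\
51423\to51342\to35142\to34512\to34251.
\end{gather*}
The strings $u=45123$ and $v=34512$ satisfy (C1) but are incomparable. Condition (C2) fails because $\{2,4\}$ moves from $u$ to $v$ and traps $\{1,5\}$ in both.
\end{example}

By Theorem~\ref{criterion-thm} and \eqref{crit-eq}, the restriction map $\cA_E\to\cA_{\bar E}$ is order-preserving. It also has the following lifting property.

\begin{corollary}\label{lift-cor}
Let $u\in\cA_E$ and $\bar w\in\cA_{\bar E}$ with $\bar u\leq\bar w$. The set $\{v\in\cA_E:u\leq v\text{ and }\bar w\leq\bar v\}$ has a least element $u^{\bar w}$, and this element restricts to $\bar w$.
\end{corollary}

\begin{proof}
Write $u=\langle\bar u,G\rangle$ and push $G$ along any sequence of jumps from $\bar u$ to $\bar w$, obtaining a gap $K$. The string $\langle\bar w,K\rangle$ lies in the given set by Lemma~\ref{push-lem}. It is below every element of the set by Lemma~\ref{key-lem} and Theorem~\ref{criterion-thm}.
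\end{proof}

Theorem~\ref{lattice-thm} is the case $E=\ZZ$ of the next statement.

\begin{theorem}\label{lattice2-thm}
For each alphabet $E$, the poset $\cA_E$ is a lattice. The restriction map $\cA_E\to\cA_{\bar E}$ preserves joins and meets.
\end{theorem}

\begin{proof}
Again use induction on the number of classes of cycles. Given $u_1,u_2\in\cA_E$, let $\bar w=\bar u_1\vee\bar u_2$. The strings $u_1^{\bar w}$ and $u_2^{\bar w}$ have the same restriction, so are comparable. Let $w$ be the larger one. This is an upper bound for $u_1$ and $u_2$. If $v$ is any upper bound then $\bar w\leq\bar v$, so $w\leq v$ by Corollary~\ref{lift-cor}. Thus $w=u_1\vee u_2$. The assertions about meets follow from the symmetry at the end of Section~\ref{prelim-sect}.
\end{proof}

The proof is effective. By \eqref{crit-eq}, the join of $\langle\bar u_1,G_1\rangle$ and $\langle\bar u_2,G_2\rangle$ is $\langle\bar w,K\rangle$, where $K$ is the smallest gap of $\bar w$ that contains, for $i=1,2$, both $G_i$ and all arcs which meet $G_i$ and move from $\bar u_i$ to $\bar w$. One can therefore compute a join by inserting the classes of cycles in order of increasing width.

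\section{Intervals}\label{top-sect}

Keep the notation of Section~\ref{insert-sect}, and fix $u=\langle\bar u,G\rangle<\langle\bar v,H\rangle=v$ in $\cA_E$. When $\bar u<\bar v$, we divide the open interval $(u,v)$ into three parts. Let $X_0$ and $X_1$ consist of its elements which restrict to $\bar u$ and $\bar v$, respectively, and let $M$ be the remainder. Both $X_0$ and $X_1$ are chains. When they are nonempty, set $x=\min X_0$ and $y=\max X_1$.

\begin{lemma}\label{homotopy-lem}
Assume $\bar u<\bar v$.
\begin{enumerate}
\item[(a)] If $X_0$ and $X_1$ are empty, then $(u,v)$ is homotopy equivalent to $(\bar u,\bar v)$.
\item[(b)] If $X_0$ and $X_1$ are nonempty and $x\not\leq y$, then $(u,v)$ is homotopy equivalent to the suspension of $(\bar u,\bar v)$.
\item[(c)] In all other cases $(u,v)$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
Two order-preserving maps which are comparable at every point, always in the same direction, are homotopic \cite[Theorem 10.11]{Bj}. Restriction and $\bar w\mapsto u^{\bar w}$ are order-preserving maps between $M$ and $(\bar u,\bar v)$. One composite is the identity and the other sends $w$ to $u^{\bar w}\leq w$. Hence $M\simeq(\bar u,\bar v)$, which proves (a).

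If $X_0\neq\varnothing$, then $w\vee x$ has the same restriction as $w$ for each $w\in(u,v)$. The map $w\mapsto w\vee x$ therefore preserves $X_0\cup M$, and the relations $w\leq w\vee x\geq x$ show that $X_0\cup M$ is contractible. Dually, $M\cup X_1$ is contractible if $X_1\neq\varnothing$. This settles the case in which exactly one of $X_0$ and $X_1$ is empty.

Assume both are nonempty. If $x\leq y$, then $w\vee x\leq y$ for $w\in X_1$, so the same relations contract all of $(u,v)$. If $x\not\leq y$, then no chain meets both $X_0$ and $X_1$. The order complex of $(u,v)$ is then the union of two contractible subcomplexes which intersect in the order complex of $M$, and (b) follows.
\end{proof}

Suppose one string in $\cA_E$ or $\cA_{\bar E}$ is a flip of another. We call the gaps which separate the cascades \emph{cuts}. These are exactly the gaps common to the two strings, since a gap inside the cascade $b_1a_1\cdots b_ka_kp$ contains $b_1$ but not $p$. In particular, the cascades and the size of a flip are determined by the two strings. By Lemma~\ref{jump-lem}, the pairs $\{a_i,b_i\}$ in a cascade are arcs, and the cycle of $p$ is nested in each of them. These are exactly the arcs which move.

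\begin{lemma}\label{flip-lem}
The string $v$ is a flip of $u$ if and only if $\bar v$ is a flip of $\bar u$ and the gaps $G\subseteq H$ are equal or consecutive cuts. The sizes of the two flips are equal if $G=H$, and otherwise the first is larger by one.
\end{lemma}

\begin{proof}
Suppose $v$ is a flip of $u$. As $A$ is not nested in any cycle in $E$, either its letters are cascades of size zero, or $A=\{a_1,b_1\}$ for a cascade of positive size. Deleting the translates of $A$ gives a flip from $\bar u$ to $\bar v$. In the first case $G=H$ is a cut, and in the second $G$ and $H$ are the cuts at the two ends of a cascade.

Conversely, if $G=H$ is a cut then the letters of $A$ can be inserted as cascades of size zero. If $G$ and $H$ are consecutive cuts, then the letters of the cascade $H\setminus G$ belong to cycles nested in $A$, because both gaps are allowed. Placing $A^+A^-$ in front of this cascade gives a cascade whose flip ends in $A^+A^-$, as required.
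\end{proof}

\begin{proof}[Proof of Theorem~\ref{top-thm}]
We prove the statement about homotopy types for all $\cA_E$, by induction on the number of classes of cycles. The values of $\mu$ then follow by taking reduced Euler characteristics.

If $\bar u=\bar v$ then every gap is a cut, and $(u,v)$ is a chain which is empty exactly when $H=G^+$. This agrees with Lemma~\ref{flip-lem}. If $\bar u<\bar v$ and $\bar v$ is not a flip of $\bar u$, then $v$ is not a flip of $u$. In this case $(\bar u,\bar v)$ is contractible by induction, and so is $(u,v)$ by Lemma~\ref{homotopy-lem}.

It remains to treat the case in which $\bar v$ is a flip of $\bar u$ of size $k\geq1$. For a gap $F$ of $\bar u$, let $\lceil F\rceil$ be the smallest cut containing $F$. For allowed gaps $F$ of $\bar u$ and $K$ of $\bar v$, we claim that
\begin{equation}\label{ceil-eq}
\langle\bar u,F\rangle\leq\langle\bar v,K\rangle\quad\text{if and only if}\quad\lceil F\rceil\subseteq K.
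\end{equation}
The right side implies \eqref{crit-eq}, since each arc that moves lies within one cascade. The converse is clear if $F$ is a cut. If $F$ ends inside the cascade $b_1a_1\cdots p$, then \eqref{crit-eq} forces $a_1\in K$. As $a_1$ is the last letter of the flipped cascade, we again get $\lceil F\rceil\subseteq K$.

Any gap between $G$ and $H$ under inclusion is allowed. It follows from \eqref{ceil-eq} that $\lceil G\rceil\subseteq H$, and that
\[X_0\neq\varnothing\iff\lceil G^+\rceil\subseteq H,\qquad X_1\neq\varnothing\iff\lceil G\rceil\subsetneq H,\qquad x\leq y\iff\lceil G^+\rceil\subsetneq H,\]
the last when $x$ and $y$ are both defined. Thus case (a) of Lemma~\ref{homotopy-lem} occurs exactly when $H=\lceil G\rceil\neq\lceil G^+\rceil$, and case (b) exactly when $\lceil G\rceil\neq\lceil G^+\rceil=H$. Now $\lceil G\rceil\neq\lceil G^+\rceil$ if and only if $G$ is a cut, and then $\lceil G^+\rceil$ is the next cut. By Lemma~\ref{flip-lem}, cases (a) and (b) are therefore the cases in which $v$ is a flip of $u$ of size $k$ and $k+1$, respectively. Since $(\bar u,\bar v)$ is homotopy equivalent to a sphere of dimension $k-2$, Lemma~\ref{homotopy-lem} completes the induction.
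\end{proof}

\section{Covering polytopes}\label{cover-sect}

Now let $(W,S,*)$ be arbitrary. Each Bruhat interval lies in a $*$-stable standard parabolic subgroup of finite rank, so we may assume that $S$ is finite. Let $V$ be the geometric representation of $W$, with simple roots $\alpha_s$ and positive roots $\Phi^+$. Write $s_\beta$ for the reflection in $\beta\in\Phi^+$, and $\hgt$ for the linear form with $\hgt(\alpha_s)=1$ for all $s\in S$. The \emph{label} of a Bruhat cover $w\lessdot ws_\beta$ in $W$ is the root $\beta$. Recall that $w<ws_\beta$ if and only if $w\beta\in\Phi^+$, and that each interval of length two has two middle elements \cite{BB}. We need two results of Dyer:
\begin{enumerate}
\item[(D1)] If $s_\alpha s_\beta=s_\gamma s_\delta\neq1$, then these four reflections generate a dihedral reflection subgroup, so the four roots lie in a plane \cite[Lemma 3.1]{D1}.
\item[(D2)] Given a reflection order on $\Phi^+$, each Bruhat interval has exactly one maximal chain with increasing labels, and this chain is lexicographically first \cite[\S4]{D2}.
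\end{enumerate}
If $\phi_1,\phi_2,\dots$ are linear forms spanning the dual of $V$, then ordering the roots $\beta\in\Phi^+$ lexicographically by the ratios $\phi_i(\beta)/\hgt(\beta)$ gives a reflection order \cite[\S5.2]{BB}.

For $u\leq v$ in $W$, let $U(u,v)$ be the span of the labels of all covers in $[u,v]$. By (D2), any two maximal chains in $[u,v]$ are connected by a sequence of changes of one element. By (D1), such a change preserves the span of the labels. Hence the labels of any one maximal chain span $U(u,v)$, and
\begin{equation}\label{dim-eq}
\dim U(u,v)\leq\ell(v)-\ell(u).
\end{equation}
The link between the case of equality and polyhedra goes back to Dyer \cite{D3}; see also \cite{TW}. We include a proof of the form that we need.

\begin{lemma}\label{cone-lem}
Suppose equality holds in \eqref{dim-eq}. For $w\in[u,v]$, let $C(w)$ be the cone generated by the labels of the covers $u\lessdot a$ with $a\leq w$. Then $C(v)$ spans $U(u,v)$, and $w\mapsto C(w)$ is an isomorphism from $[u,v]$ to the face lattice of $C(v)$.
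\end{lemma}

\begin{proof}
The labels of each maximal chain are linearly independent, so the hypothesis passes to subintervals. We use induction on $d=\ell(v)-\ell(u)$, and may assume $d\geq2$.

Let $u\leq w\lessdot v$, and choose a linear form $\phi_1$ which vanishes on $U(u,w)$ and is positive on the label of $w\lessdot v$. Extend $\phi_1$ in any way to a reflection order as above. The increasing chain of $[u,w]$, followed by $v$, is then the increasing chain of $[u,v]$. By (D2), the least of the generators of $C(v)$ is a generator of $C(w)$. Hence $\phi_1\geq0$ on $C(v)$. Varying $\phi_2$ shows that every extreme ray of the face $C(v)\cap\ker\phi_1$ lies in $C(w)$, so this face is $C(w)$. It has dimension $d-1$ by induction.

Suppose $u\leq w'\lessdot w_i\lessdot v$ for distinct $w_1,w_2$. The labels of the two covers $w'\lessdot w_i$ span the plane $U(w',v)$, so $U(u,w_1)+U(u,w_2)=U(u,v)$. Thus $C(v)$ spans $U(u,v)$, and $C(w_1)$ and $C(w_2)$ are its two facets containing $C(w')$. As the facets of a cone are connected through faces of codimension two, every facet has the form $C(w)$ with $w\lessdot v$. The facet determines the restriction of $\phi_1$ to $U(u,v)$ up to a positive scalar. It therefore determines $w$, as the penultimate element of the increasing chain.

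Finally, let $F$ be a proper face of $C(v)$. For each facet $C(w)$ containing $F$ there is, by induction, a unique $f\in[u,w]$ with $C(f)=F$. Two such facets which meet in codimension two give the same $f$, by the previous paragraph. The facets containing $F$ are connected in this way, so $F$ has a unique preimage in $[u,v]$. Any two comparable proper faces lie in a common facet, so the inverse bijection is order-preserving.
\end{proof}

Let $\theta$ be the linear involution of $V$ with $\theta\alpha_s=\alpha_{s^*}$, so that $w^*=\theta w\theta$. For $y\in I_*$ the map $\theta y$ is an involution of $V$. Let $\nu(y)$ be the dimension of its $(-1)$-eigenspace.

Hultman \cite{H1,H2} showed that $(I_*,<)$ is graded; let $\ellhat$ be its rank function. If $y\in I_*$ and $s\in S$ have $y<ys$, then $y$ is covered in $I_*$ by $ys$ when $s^*y=ys$, and otherwise by $s^*ys$, which has length $\ell(y)+2$. Every element of $I_*$ is reached from $1$ by such steps \cite[\S3]{H2}. In the first case $\theta y$ commutes with $s$ and fixes $\alpha_s$, so $\nu$ increases by one. In the second case $\theta y$ is conjugated by $s$, so $\nu$ is unchanged. Therefore
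\begin{equation}\label{rank-eq}
2\ellhat(y)=\ell(y)+\nu(y)-\nu(1)\qquad\text{for }y\in I_*.
\end{equation}

\begin{proposition}\label{count-prop}
Let $y<z$ in $I_*$ and set $U=U(y,z)$. Then $U$ is stable under $\theta y$ and $\theta z$. Let $d^+$ be the dimension of the $(+1)$-eigenspace of $\theta y$ in $U$, and $d^-$ that of the $(-1)$-eigenspace of $\theta z$ in $U$. Then $d^+\geq1$ and $d^-\geq1$, and
\[2\bigl(\ellhat(z)-\ellhat(y)\bigr)=\bigl(\ell(z)-\ell(y)-\dim U\bigr)+d^++d^-.\]
\end{proposition}

\begin{proof}
Since $\sigma(w)=\theta w^{-1}\theta$, we have
\begin{equation}\label{sigma-eq}
\sigma(ws_\beta)=\sigma(w)\,s_{\theta w\beta}.
\end{equation}
Take a maximal chain in $[y,z]$ with labels $\beta_1,\dots,\beta_l$. Its image under $\sigma$ is a maximal chain in $[y,z]$ with labels $\theta y\,s_{\beta_1}\cdots s_{\beta_{i-1}}\beta_i$. The vectors $s_{\beta_1}\cdots s_{\beta_{i-1}}\beta_i$ have the same span as the $\beta_i$, so $\theta yU=U$.

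The product $s_{\beta_1}\cdots s_{\beta_l}=y^{-1}z$ preserves $U$ and acts trivially on $V/U$. Hence $\theta z$ preserves $U$ and agrees with $\theta y$ on $V/U$. This gives $\nu(z)-\nu(y)=d^--(\dim U-d^+)$, and the formula follows from \eqref{rank-eq}.

Lastly, $\theta y\beta_1$ is a positive root and $\theta z\beta_l$ is a negative root. Thus $\beta_1+\theta y\beta_1$ and $\beta_l-\theta z\beta_l$ are nonzero vectors in the two eigenspaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cover-thm}]
Suppose $z$ covers $y$ in $I_*$. The left side of the formula in Proposition~\ref{count-prop} is then $2$. In view of \eqref{dim-eq}, this forces $d^+=d^-=1$ and $\dim U=\ell(z)-\ell(y)$. By Lemma~\ref{cone-lem}, the interval $[y,z]$ is isomorphic to the face lattice of the cone $C(z)$, which spans $U$. By \eqref{sigma-eq} we have $\theta y\,C(w)=C(\sigma(w))$ for $w\in[y,z]$.

The form $h(\beta)=\hgt(\beta+\theta y\beta)$ is $\theta y$-invariant and positive on $C(z)\setminus\{0\}$. The polytope $\Pi=\{\beta\in C(z):h(\beta)=1\}$ thus has face lattice $[y,z]$ and is preserved by $\theta y$. As $d^+=1$, the hyperplane $U\cap\ker h$ is the $(-1)$-eigenspace of $\theta y$ in $U$. Hence $\theta y$ acts on $\Pi$ as a central symmetry.

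Conversely, an antipodal map fixes no proper nonempty face of a polytope. If the stated isomorphism exists, then no element strictly between $y$ and $z$ is fixed by $\sigma$, so $z$ covers $y$ in $I_*$.
\end{proof}

\begin{example}
Take $*$ to be the identity. The polytope of a cover has dimension $\ell(z)-\ell(y)-1$. In $S_4$, the covers $1234<2134$, $2134<3214$, and $2143<4231$ give a point, a segment, and a square. Every dimension occurs. Let $s_1,\dots,s_k$ be commuting generators, and let $s_0$ be a generator such that each $s_0s_i$ has infinite order. Write $s_J=\prod_{j\in J}s_j$ for $J\subseteq\{1,\dots,k\}$, and set $y=s_1\cdots s_k$ and $z=ys_0y$. The elements of $[y,z]$ other than $y$ are the products $s_Js_0s_K$ with $J\cup K=\{1,\dots,k\}$. These index the nonempty faces of a $k$-dimensional cube, and $\sigma$ exchanges $J$ and $K$.
\end{example}

\appendix
\section{Index of symbols}\label{not-sect}

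\begin{center}
\begin{tabular}{l|ll}
Symbol & Meaning & \\ \hline
$\cA(z)$ & The atoms of $z$ & \S\ref{intro-sect}\\
$I_*$, $\sigma$ & The twisted involutions and the map $w\mapsto(w^*)^{-1}$ & \S\ref{intro-sect}\\
$B^\pm$, $<$, $\sqsubset$ & The ends of a cycle, and two relations on cycles & \S\ref{prelim-sect}\\
$\cA_E$ & The strings on $E$ satisfying (A1)--(A3) & Def.~\ref{adm-def}\\
$L_B(u)$ & The letters of cycles nested in $B$ which precede $B$ & \S\ref{prelim-sect}\\
$\langle\bar u,G\rangle$ & The insertion of a widest cycle into $\bar u$ at the gap $G$ & \S\ref{insert-sect}\\
$\trianglelefteq$ & The relation given by (C1) and (C2) & Def.~\ref{crit-def}\\
$u^{\bar w}$ & The least element above $u$ with restriction at least $\bar w$ & Cor.~\ref{lift-cor}\\
$U(u,v)$ & The span of the labels in a Bruhat interval & \S\ref{cover-sect}
\end{tabular}
\end{center}

\end{document}
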